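\documentclass[11pt]{amsart}
\usepackage{amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Defn}[Thm]{Definition}
\newtheorem{Expl}[Thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\coh}{\operatorname{coh}}
\newcommand{\md}{\text{mod-}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\m}{\mathfrak m}
\newcommand{\Lt}{\otimes^{\mathbf L}}

\title{Global Non-Commutative Deformations of the Derived McKay Correspondence in Arbitrary Dimension}
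\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $Y$ be a quasi-homogeneous Gorenstein singularity of any dimension.
Let $X$ be a projective crepant resolution and $S$ a non-commutative crepant resolution,
related by an equivariant derived McKay correspondence.
We prove that the graded non-commutative deformations of $X$ and $S$ correspond bijectively,
and that the equivalence extends over the whole base and to every fibre.
The deformations of $X$ are Noetherian non-commutative projective schemes.
For quotient singularities the result applies to all Drinfeld orbifold algebras
and to very general deformations of Sklyanin type.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We show in this paper that the derived McKay correspondence for a quasi-homogeneous singularity
survives non-commutative (NC) deformations which are not merely formal.

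Let $Y$ be a normal Gorenstein variety.
A commutative crepant resolution (CCR) is a resolution $f: X \to Y$ with $K_X = f^*K_Y$.
A non-commutative crepant resolution (NCCR) is an algebra $S = \mathcal End_Y(M)$, with $M$ reflexive,
which is Cohen--Macaulay and of finite global dimension (\cite{VdB1}).
A derived McKay correspondence is an equivalence $D^b(\coh(X)) \cong D^b(\coh(S))$.
For a finite subgroup $G \subset SL(V)$, $Y = V/G$ and $S = k[V] \# G$, such equivalences are known
in dimension $2$ (\cite{KV}), in dimension $3$ (\cite{BKR}), for abelian groups (\cite{toric}),
and for symplectic groups (\cite{BK}).

Kawamata \cite{An} asked whether a derived McKay correspondence extends under NC deformations of both sides,
as Fourier--Mukai equivalences do in \cite{Toda} and \cite{BBP}.
He answered the question for the surface singularities of type $A_n$.
An important feature of his answer is that the base is an affine space,
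so that the parameters can be given numerical values.
In \cite{tilting} he treated arbitrary tilting bundles, but only formally.
The infinitesimal problem is also governed by the derived invariance of the Hochschild complex (\cite{LV}).

Beyond the formal range, there are results in the symplectic case.
Resolutions of Kleinian singularities and Hilbert schemes were quantized by means of $\mathbf Z$-algebras
in \cite{Musson}, \cite{Boyarchenko} and \cite{GS},
and a microlocal derived equivalence for wreath products is proved in \cite{GL}.
Commutative graded deformations of tilting bundles are treated in \cite{Karmazyn}.
We will need no restriction on the dimension, no symplectic form, and no tilting bundle.

Our setting is as follows.
Let $R = \bigoplus_{d \ge 0} R_d$ be a finitely generated commutative graded algebra over $R_0 = k = \mathbf C$.
Let $Y$ be projective over $\Spec R$, with a compatible action of $\mathbf G_m$.
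The main case is $Y = \Spec R$.
A {\em base ring} is a commutative Noetherian graded $k$-algebra $P = \bigoplus_{d \ge 0} P_d$
such that $P_0$ is a complete local ring with residue field $k$.
A polynomial ring with variables of positive weights is an example.
An NC deformation of $X$ or $S$ over $P$ is a flat graded deformation of its homogeneous coordinate
$\mathbf Z$-algebra (Definition \ref{deformation}).
When $Y$ is affine, an NC deformation of $S$ is just a flat deformation as a graded algebra.

\begin{Thm}\label{main}
Let $X$ be an equivariant projective CCR of $Y$, and let $S$ be an equivariant NCCR
with $H^1(Y,S) = H^2(Y,S) = 0$.
Assume that there is a derived McKay correspondence given by equivariant kernels.
Let $P$ be a base ring.

(1) There is a bijection, natural in $P$, between the isomorphism classes of NC deformations $\cX$ of $X$
and those of NC deformations $\cS$ of $S$ over $P$.

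(2) Let $Q$ be $P$ itself, or any field with a ring homomorphism $P \to Q$.
If $\cX$ and $\cS$ correspond, then $\cX_Q$ and $\cS_Q$ are Noetherian, and there is a $Q$-linear equivalence
\[
D^b(\coh(\cX_Q)) \cong D^b(\coh(\cS_Q)).
\]
On the central fibre it is the given one.
\end{Thm}

For $S = k[V] \# G$, the Drinfeld orbifold algebras of \cite{SW} are filtered deformations of $S$
parametrized by an affine cone $B_G$.
They include the algebras of \cite{CBH}, the symplectic reflection algebras, the Drinfeld Hecke algebras,
and the skew group algebras of enveloping algebras.

\begin{Cor}\label{quotient}
Let $G \subset SL(V)$ be finite, and let $X \to V/G$ be a projective crepant resolution with an equivariant
derived McKay correspondence.
For example, take $X = G\text{-}\mathrm{Hilb}$ if $\dim V \le 3$, or any $X$ if $G$ is abelian or symplectic.
Let $\cS$ be the family of Drinfeld orbifold algebras.
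Then there is an NC deformation $\cX$ of $X$ over the whole of $B_G$ such that
\[
D^b(\coh(\cX)) \cong D^b(\md\cS), \qquad D^b(\coh(\cX_b)) \cong D^b(\md\cS_b) \quad \text{for all } b \in B_G.
\]
\end{Cor}

In type $A_n$, the base $B_G$ and the algebra $\cS$ are those of \cite{An}.
Parameters of weight $0$, such as those of Sklyanin algebras, do not lie on a cone.
For an algebraic family with such parameters, we obtain the equivalence when the parameters of weight $0$
are very general and the others are arbitrary (Corollary \ref{algebraic}).

The result has the following limits.
We do not prove the derived McKay conjecture itself; the equivalence on the central fibre is an assumption.
Parameters of negative weight are not treated.
Our $\cX$ is an NC projective scheme in the sense of \cite{AZ}, \cite{BP} and \cite{VdB2},
and we do not claim that it is glued from finitely generated charts as in \cite{An}.

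For the proof, we send an ample sequence on one side to the other side, extend its members along the given
deformation, and take the algebra of homomorphisms among the extensions.
The description of deformations by the $\mathbf Z$-algebra of an ample sequence is due to
\cite{BP}, \cite{VdB2} and \cite{DL}, and the lifting of derived equivalences of algebras goes back to \cite{Rickard}.
Our construction is symmetric in $X$ and $S$, and both functors are tensor products with graded bimodules.
Hence the fact that they are mutually inverse can be checked on the central fibre.
It then holds after base change, even where the grading is lost.

The paper is organized as follows.
In \S 2 we define the deformations and prove that all their fibres are Noetherian.
In \S 3 we extend complexes and bimodules.
We construct the bijection in \S 4 and prove the derived equivalence in \S 5.
Quotient singularities and algebraic families are treated in \S 6.

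\section{NC projective schemes and their deformations}

In \S\S 2--5, $k$ is an arbitrary field.
The word {\em graded} refers to the grading by $\mathbf G_m$-weights.
Modules are right modules, and they are not graded unless we say so.

\subsection{Coordinate algebras}

We treat $(X, \mathcal O_X)$ and $(Y,S)$ in the same way.

\begin{Defn}
A {\em polarized pair} $(Z, \Lambda)$ consists of a scheme $Z$ projective over $\Spec R$ with a compatible
$\mathbf G_m$-action and an equivariant coherent sheaf of associative $\mathcal O_Z$-algebras $\Lambda$,
together with an equivariant very ample line bundle $L$, such that
\begin{equation}\label{vanishing}
H^1(Z, \Lambda(j)) = 0 \quad (j \ge 0), \qquad H^2(Z, \Lambda) = 0.
\end{equation}
Here $\Lambda(j) = \Lambda \otimes L^j$.
\end{Defn}

The conditions for $j > 0$ hold once $L$ is replaced by a power.
Thus $(Y,S)$ in Theorem \ref{main} is a polarized pair.
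So is $(X, \mathcal O_X)$.
Indeed $Rf_*\mathcal O_X = \mathcal O_Y$ by the Grauert--Riemenschneider theorem,
and the trace makes $\mathcal O_Y$ a direct summand of $S$.
We fix polarizations, and we take $L$ to be trivial on $Y$ when $Y$ is affine.

A {\em $\mathbf Z$-algebra} will mean an associative algebra $A = \bigoplus_{0 \le i \le j} A_{ij}$
with matrix multiplication $A_{ij} \times A_{jl} \to A_{il}$ and local units $e_i \in A_{ii}$.
A module has the form $M = \bigoplus_{j \ge 0} Me_j$.
We call $A$ {\em Noetherian} if all the $e_iA$ are Noetherian modules.
In this case the finitely generated modules form an abelian category $\md A$.
Such a module $M$ is {\em torsion} if $Me_j = 0$ for $j \gg 0$.

The {\em coordinate algebra} of $(Z, \Lambda)$ is the graded $\mathbf Z$-algebra
\[
A_{ij} = \Hom_{\Lambda}(\Lambda(-j), \Lambda(-i)) = H^0(Z, \Lambda(j-i)).
\]
The section ring $\bigoplus_{j \ge 0} H^0(Z, \Lambda(j))$ is a finite module over a finitely generated
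central subalgebra.
Hence $A \otimes_k C$ is Noetherian for every commutative Noetherian $k$-algebra $C$.

By Serre's theorem, the exact functor $N \mapsto \widetilde N$ with $\widetilde{e_iA} = \Lambda(-i)$
identifies $\coh(\Lambda)$ with the quotient of $\md A$ by the torsion modules.
For $E \in D^b(\coh(\Lambda))$, the complex
$R\Gamma_*E = \bigoplus_{j \ge 0} R\Gamma(Z, E(j))$ belongs to $D^b(\md A)$, and
\begin{equation}\label{adjunction}
\widetilde{R\Gamma_*E} \cong E, \qquad
R\Hom_A(N, R\Gamma_*E) \cong R\Hom_{\Lambda}(\widetilde N, E)
\end{equation}
for $N \in D^-(\md A)$.

\subsection{Modules over a base ring}

Let $P$ be a base ring.
Let $\m_0$ be the maximal ideal of $P_0$, and put $P_+ = \bigoplus_{d > 0} P_d$ and $\m = \m_0 + P_+$.
We write $\bar M = M \otimes_P P/\m$ and call it the {\em reduction} of $M$.

A graded $P$-module $M$ is {\em admissible} if each $M_d$ is finite over $P_0$ and $M_d = 0$ for $d \ll 0$.
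If $d_0$ is the lowest weight, then $(\m^r M)_d \subset \m_0^{r-d+d_0} M_d$ for $r \ge d - d_0$.
Therefore the $(\m^r M)_d$ define the $\m_0$-adic topology on $M_d$.
In this topology $M_d$ is complete and all its $P_0$-submodules are closed.

\begin{Lem}\label{Nakayama}
(1) An admissible module with zero reduction is zero.
A flat admissible module is free on homogeneous elements.
A graded homomorphism between free admissible modules is bijective if its reduction is.

(2) Let $C$ be a complex of free admissible modules, possibly unbounded.
Then $C$ is the direct sum of a contractible complex and a complex $C_{\min}$ of free admissible modules
with $\bar C_{\min}^p \cong H^p(\bar C)$ for all $p$.
\end{Lem}

\begin{proof}
(1) For the first assertion, apply Nakayama's lemma in the lowest weight.
It follows that a graded homomorphism of admissible modules is surjective if its reduction is.
If moreover the target is flat and the reduction is bijective, then the kernel has zero reduction.
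This gives the third assertion, and it gives the second if we lift a homogeneous basis of $\bar M$.

(2) Decompose $\bar C^p$ into the boundaries, a graded complement of the boundaries in the cycles,
and a graded complement of the cycles.
Lift homogeneous bases of the last two summands, and let $H^p, U^p \subset C^p$ be the submodules spanned by the lifts.
By (1), we have $C^p = dU^{p-1} \oplus H^p \oplus U^p$, and $d$ is injective on $U^{p-1}$.
The subcomplex $U \oplus dU$ is contractible and termwise split, hence it is a direct summand.
The quotient is $C_{\min}$.
\end{proof}

\subsection{Deformations}

\begin{Defn}\label{deformation}
An {\em NC deformation} $\cZ$ of $(Z, \Lambda)$ over $P$ is given by a graded $\mathbf Z$-algebra $\cA$ over $P$,
such that all the $\cA_{ij}$ are flat and admissible,
together with an isomorphism $\bar{\cA} \cong A$ of graded $\mathbf Z$-algebras.
An isomorphism of deformations is a graded $P$-linear isomorphism which induces the identity of $A$.
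\end{Defn}

From now on, $Q$ denotes either $P$ or a field with a homomorphism $P \to Q$.
We put $\cA_Q = \cA \otimes_P Q$.

\begin{Prop}\label{Noether}
$\cA_Q$ is Noetherian.
\end{Prop}

\begin{proof}
First let $Q = P$, and let $N$ be a graded submodule of $M = e_i\cA$.
For the $\m$-adic filtration, $\gr M = e_iA \otimes_k \gr P$ is a Noetherian module.
Choose finitely many homogeneous elements of $N$ whose initial forms generate $\gr N \subset \gr M$.
They generate a submodule $N'$ such that $(N'e_j)_d$ is dense in $(Ne_j)_d$ for all $j,d$.
Hence $N' = N$.

If $N$ is an arbitrary submodule, then the components of highest weight of the elements of the $Ne_j$
span a graded submodule.
Choose finitely many elements of $N$ whose highest components generate it.
They generate $N$, because the weights of each $Me_j$ are bounded below.

Next let $Q$ be a field, and put $\cA^0 = \cA/P_+\cA$.
Each $(\cA^0_{ij})_d$ is a finite free $P_0$-module.
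Choose a valuation ring $O$ of $Q$ which dominates the image of $P_0$, and let $\kappa$ be its residue field.
Let $N$ be a graded submodule of $e_i\cA^0 \otimes_{P_0} Q$.
For each $j$ and $d$, the intersection of $N$ with $(\cA^0_{ij})_d \otimes_{P_0} O$ is a direct summand,
since a finitely generated torsion free $O$-module is free.
Reducing these intersections, we obtain a graded submodule of $e_iA \otimes_k \kappa$
whose components have the same dimensions as those of $N$.
This operation preserves strict inclusions.
Therefore the graded submodules of $e_i\cA^0 \otimes_{P_0} Q$ satisfy the ascending chain condition.

Finally, filter $\cA_Q$ by the $Q$-spans of the images of the elements of weight at most $d$.
This filtration is exhaustive, and it is bounded below on each $\cA_{ij} \otimes_P Q$.
The elements of $P_+$ act by scalars, so the associated graded algebra is a quotient of $\cA^0 \otimes_{P_0} Q$.
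Hence $e_i\cA_Q$ is Noetherian.
\end{proof}

We define $\coh(\cZ_Q)$ to be the quotient of $\md\cA_Q$ by the torsion modules.
By \cite[Theorem 3.2]{Miyachi}, $D^-(\coh(\cZ_Q))$ is the Verdier quotient of $D^-(\md\cA_Q)$
by the complexes with torsion cohomology.

\begin{Lem}\label{affine}
Let $Z$ be affine, let $L$ be trivial, and put $S = H^0(Z, \Lambda)$.
Then the isomorphism classes of NC deformations are those of flat admissible graded $P$-algebras $\cS$
with an isomorphism $\bar{\cS} \cong S$.
Moreover $\coh(\cZ_Q) \cong \md\cS_Q$.
\end{Lem}

\begin{proof}
An algebra $\cS$ gives the deformation with $\cA_{ij} = \cS$ for all $i \le j$.
Conversely, let $\cA$ be given.
Lift $1 \in A_{0j} = S$ to an element $z_j \in \cA_{0j}$ of weight $0$, with $z_0 = e_0$.
By Lemma \ref{Nakayama}, for each $a \in \cA_{ij}$ there is a unique $\phi(a) \in \cA_{00}$
with $z_ia = \phi(a)z_j$, and $\phi: \cA_{ij} \to \cA_{00}$ is bijective.
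Since $\phi$ is multiplicative, $\cA$ comes from $\cS = \cA_{00}$.
A module is now a sequence $M_0 \to M_1 \to \cdots$ of $\cS_Q$-modules,
and the direct limit gives the last equivalence.
\end{proof}

\section{Extension of complexes}

We fix a deformation $\cA$.
A {\em free complex} is a bounded above complex of graded $\cA$-modules
whose terms are finite direct sums of weight shifts of the $e_i\cA$.
By Proposition \ref{Noether}, every bounded above graded complex with finitely generated cohomology
is quasi-isomorphic to a free complex.
We say that a free complex $F$ has {\em finite amplitude} if $\bar F$ has bounded cohomology.
The groups $\Hom$ below are taken in derived categories.

\begin{Lem}\label{Hom}
Let $F$ and $G$ be free complexes, with $G$ of finite amplitude.
Assume that $\Hom_A(\bar F, \bar G[p]) = 0$ for $p < 0$ and for $p = 1$.
Then $\Hom_{\cA}(F, G[p]) = 0$ for $p < 0$, and $\Hom_{\cA}(F,G)$ is a free admissible module
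with reduction $\Hom_A(\bar F, \bar G)$.
\end{Lem}

\begin{proof}
Take $a$ such that $H^p(\bar G) = 0$ for $p \le a$.
We apply Lemma \ref{Nakayama} (2) to the complexes $Ge_j$.
It shows that the canonical truncation $G' = \tau_{\ge a}G$ is quasi-isomorphic to $G$,
that the terms of $G'e_j$ are free and admissible, and that $\bar G' = \tau_{\ge a}\bar G$.

Since $G'$ is bounded, each term of $C = \Hom^{\bullet}_{\cA}(F,G')$
is a finite direct sum of weight shifts of terms of the $G'e_j$.
Thus $C$ is a complex of free admissible modules.
It computes $R\Hom_{\cA}(F,G)$, and $\bar C$ computes $R\Hom_A(\bar F, \bar G)$.
By the assumption, $C_{\min}^p = 0$ for $p < 0$ and for $p = 1$.
Hence $H^p(C) = 0$ for $p < 0$, and $H^0(C) = C_{\min}^0$.
\end{proof}

\begin{Lem}\label{lift}
Let $F_0$ be a free complex over $A$ with $\Hom_A(F_0, F_0[2]) = 0$.
Then $F_0$ is the reduction of a free complex over $\cA$.
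\end{Lem}

\begin{proof}
The terms lift in the obvious way.
Suppose that we have a lift $d$ of the differential, of weight $0$, with $d^2 \equiv 0$ modulo $\m^r$.
The class of $d^2$ is a cocycle of degree $2$ and weight $0$ in
$\Hom_A^{\bullet}(F_0,F_0) \otimes_k \m^r/\m^{r+1}$.
By the assumption it is the coboundary of a cochain, which we may replace by its part of weight $0$.
After subtracting a lift of this cochain from $d$, we have $d^2 \equiv 0$ modulo $\m^{r+1}$.
Each matrix entry of $d$ lies in a fixed complete module $(\cA_{ij})_w$, so the corrections converge.
\end{proof}

The next lemma carries information from the central fibre to all the other fibres.

\begin{Lem}\label{torsion}
Let $F$ be a free complex.
If $\bar F$ has torsion cohomology, then so does $F \otimes_P Q$.
If $\bar F$ is acyclic, then so is $F$.
\end{Lem}

\begin{proof}
If $H^p(\bar F)e_j = 0$, then $(Fe_j)_{\min}^p = 0$ by Lemma \ref{Nakayama} (2).
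Therefore $H^p(F \otimes_P Q)e_j = 0$.
\end{proof}

We also need a standard way of producing bimodules (cf.\ \cite{Keller}).
All bimodules are graded and central over $P$.

\begin{Lem}\label{bimodule}
(1) Let $F_i$ ($i \ge 0$) be free complexes of finite amplitude
such that $(F_j,F_i)$ satisfies the assumption of Lemma \ref{Hom} for all $i \le j$.
Put $\cD_{ij} = \Hom_{\cA}(F_j,F_i)$.
Then there is a complex $\cF$ of $\cD$-$\cA$-bimodules with isomorphisms $e_i\cF \cong F_i$
in the derived category which are compatible with the action of $\cD$.

(2) Let $\cD$ be a graded $\mathbf Z$-algebra whose components are free over $P$.
Let $\cH$ and $\cG$ be complexes of $\cD$-$\cA$-bimodules such that
$\Hom_{\cA}(e_j\cH, e_i\cG[p]) = 0$ for $p < 0$ and $i \le j$.
Then any family of graded morphisms $e_i\cH \to e_i\cG$ in the derived category which commutes with $\cD$
comes from a morphism $\cH \to \cG$ in the derived category of bimodules.
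\end{Lem}

\begin{proof}
(1) For $i \le j$, let $\mathcal E_{ij}$ be the truncation $\tau_{\le 0}$ of the graded Hom complex
from $F_j$ to $F_i$.
These form a dg $\mathbf Z$-algebra $\mathcal E$, and $\mathcal E \to \cD$ is a quasi-isomorphism by Lemma \ref{Hom}.
Let $F'$ be a semi-free resolution of the dg $\mathcal E$-$\cA$-bimodule $\bigoplus_i F_i$.
It is semi-free over $\mathcal E$, because $\cA$ is free over $P$.
Hence $F' \to \cD \otimes_{\mathcal E} F'$ is a quasi-isomorphism, and we let $\cF$ be the target.

(2) We have
\[
R\Hom_{\cD\text{-}\cA}(\cH,\cG) \cong R\Hom_{\cD\text{-}\cD}(\cD, R\Hom_{\cA}(\cH,\cG)).
\]
Compute the right hand side by the bar resolution of $\cD$ over $\bigoplus_i Pe_i$.
Only the complexes $R\Hom_{\cA}(e_j\cH, e_i\cG)$ with $i \le j$ occur, and they have no negative cohomology.
Therefore the cohomology in degree $0$ is the group of families which commute with $\cD$.
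\end{proof}

\section{Comparison of the deformations}

Let $(Z, \Lambda)$ and $(Z', \Lambda')$ be polarized pairs with coordinate algebras $A$ and $A'$.
Let
\[
\Theta: D^b(\coh(\Lambda')) \to D^b(\coh(\Lambda)), \qquad
\Theta': D^b(\coh(\Lambda)) \to D^b(\coh(\Lambda'))
\]
be mutually quasi-inverse equivalences {\em given by equivariant kernels}.
This means that they are integral functors whose kernels are bounded complexes of equivariant coherent bimodules
on $Z \times Z'$, with supports proper over both factors,
and that the isomorphisms between their composites and the identities are equivariant.
Such functors are also defined on bounded above complexes,
and they raise the top cohomological degree by at most a constant.

\subsection{The construction}

Let $\cA$ be a deformation of $A$.
For $i \ge 0$, let $\bar F_i$ be a free complex over $A$ quasi-isomorphic to $R\Gamma_*\Theta(\Lambda'(-i))$.
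We may assume that all the $\bar F_i$ lie in degrees $\le c$, for a constant $c$.
By (\ref{adjunction}),
\[
\Hom_A(\bar F_j, \bar F_i[p]) \cong H^p(Z', \Lambda'(j-i)).
\]
By (\ref{vanishing}) and Lemma \ref{lift}, $\bar F_i$ extends to a free complex $F_i$ over $\cA$.
By Lemma \ref{Hom},
\[
\cA'_{ij} = \Hom_{\cA}(F_j,F_i) \qquad (i \le j)
\]
defines a deformation of $A'$.
We denote it by $\cA' = \Theta^*\cA$.

\begin{Lem}\label{natural}
The isomorphism class of $\Theta^*\cA$ is independent of the choices.
Its formation commutes with graded homomorphisms $P \to P_1$ of base rings.
\end{Lem}

\begin{proof}
Let $F'_i$ be another extension.
By Lemma \ref{Hom}, the given isomorphism $\bar F_i \cong \bar F'_i$ lifts to a morphism $F_i \to F'_i$ of weight $0$.
Its cone is acyclic by Lemma \ref{torsion}.
These isomorphisms identify the two deformations.

The $F_i \otimes_P P_1$ are extensions over $P_1$.
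The natural map from $\cA'_{ij} \otimes_P P_1$ to $\Hom(F_j \otimes_P P_1, F_i \otimes_P P_1)$
is a map of free admissible modules with bijective reduction, hence it is bijective.
\end{proof}

Lemma \ref{bimodule} (1) gives a complex $\cF$ of $\cA'$-$\cA$-bimodules with $e_i\cF \cong F_i$.
We replace it by a semi-free resolution, and call it the {\em bimodule attached to} $\Theta$ and $\cA$.

We describe its reduction.
Applying $R\Gamma_*\Theta$ to the left $A'$-module $\bigoplus_i \Lambda'(-i)$,
we obtain a complex of $A'$-$A$-bimodules.
By Lemma \ref{bimodule} (2) over the base $k$, it is isomorphic to $\bar{\cF}$.
Since $\Theta$ is an integral functor, it follows that
\begin{equation}\label{central}
(N \Lt_{A'} \bar{\cF})^{\sim} \cong \Theta(\widetilde N)
\end{equation}
functorially in $N \in D^-(\md A')$.

\subsection{Composition of the two constructions}

We first apply the construction to the identity functor of $(Z, \Lambda)$.
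We obtain extensions $G_i$ of the complexes $R\Gamma_*\Lambda(-i)$,
a deformation $\cA^{\sharp}$ of $A$, and a complex $\cG$ of $\cA^{\sharp}$-$\cA$-bimodules with $e_i\cG \cong G_i$.

\begin{Lem}\label{comparison}
Let $\cD$ be a deformation of $A$, and let $\cH$ be a complex of $\cD$-$\cA$-bimodules
such that each $e_i\cH$ is quasi-isomorphic to a free complex $H_i$.
Assume that there are equivariant isomorphisms $(\bar H_i)^{\sim} \cong \Lambda(-i)$
which are compatible with the action of $A$.
Then there are an isomorphism of deformations $\cD \cong \cA^{\sharp}$ and a morphism of bimodule complexes
$u: \cH \to \cG$ such that $e_i\mathrm{Cone}(u) \Lt_P Q$ has torsion cohomology for all $i$ and all $Q$.
\end{Lem}

\begin{proof}
By (\ref{adjunction}), we have $\Hom_A(\bar H_j, \bar G_i[p]) \cong H^p(Z, \Lambda(j-i))$.
Hence, for $i \le j$, Lemma \ref{Hom} shows that $M_{ij} = \Hom_{\cA}(H_j,G_i)$ is free and admissible
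with reduction $A_{ij}$, and that there are no homomorphisms of negative degree.

Lift $e_i \in A_{ii}$ to an element $u_i \in M_{ii}$ of weight $0$.
The maps
\[
\cD_{ij} \to M_{ij}, \quad a \mapsto u_ia, \qquad\qquad
\cA^{\sharp}_{ij} \to M_{ij}, \quad b \mapsto bu_j
\]
both reduce to the identity of $A_{ij}$, so they are bijective.
Define $\phi: \cD \to \cA^{\sharp}$ by $u_ia = \phi(a)u_j$.
This equation shows that $\phi$ is multiplicative, hence it is an isomorphism of deformations.

By Lemma \ref{bimodule} (2), the $u_i$ come from a morphism $u: \cH \to \cG$.
The morphism $(\bar u_i)^{\sim}$ is the identity of $\Lambda(-i)$, so the cone of $\bar u_i$ has torsion cohomology.
We conclude by Lemma \ref{torsion}.
\end{proof}

\begin{Prop}\label{inverse}
Let $\cA' = \Theta^*\cA$ and $\cA'' = \Theta'^*\cA'$, with attached bimodules $\cF$ and $\cF'$.
Then there are isomorphisms of deformations $\cA'' \cong \cA^{\sharp} \cong \cA$ and morphisms of bimodule complexes
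\[
\cF' \Lt_{\cA'} \cF \longrightarrow \cG \longleftarrow \cA.
\]
If $\mathcal C$ is the cone of either morphism, then $e_i\mathcal C \Lt_P Q$ has torsion cohomology for all $i$ and $Q$,
and it is bounded above uniformly in $i$.
\end{Prop}

\begin{proof}
We apply Lemma \ref{comparison} twice.
Its assumption is clear for $\cD = \cH = \cA$.

Now take $\cD = \cA''$ and $\cH = \cF' \Lt_{\cA'} \cF$.
The complex $e_i\cF'$ is represented by a free complex $F'_i$, and the $e_j\cF$ lie in degrees $\le c$.
Hence $e_i\cH$ has finitely generated cohomology, and it is bounded above uniformly in $i$.
By (\ref{central}), the complex of sheaves associated with its reduction is
\[
\Theta((\bar F'_i)^{\sim}) \cong \Theta\Theta'(\Lambda(-i)) \cong \Lambda(-i).
\]
These isomorphisms are equivariant and functorial, so they are compatible with the action of $A$.
\end{proof}

The same holds when the two pairs are exchanged.
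Together with Lemma \ref{natural}, this gives:

\begin{Cor}\label{bijection}
$\Theta^*$ and $\Theta'^*$ are mutually inverse bijections, natural in $P$,
between the isomorphism classes of NC deformations of $(Z, \Lambda)$ and those of $(Z', \Lambda')$.
\end{Cor}

\section{Derived equivalence}

Let $\cZ$ and $\cZ'$ be the deformations given by $\cA$ and $\cA' = \Theta^*\cA$.
We put $\cF_Q = \cF \otimes_P Q$ and define
\[
\Psi: D^-(\md\cA'_Q) \to D^-(\md\cA_Q), \qquad \Psi(N) = N \Lt_{\cA'_Q} \cF_Q.
\]
We have $\Psi(e_i\cA'_Q) \cong F_i \otimes_P Q$.
Hence $\Psi$ is well defined, and it raises the top degree by at most $c$.

\begin{Lem}\label{descend}
$\Psi$ preserves the complexes with torsion cohomology.
\end{Lem}

\begin{proof}
Let $T_i$ be the quotient of $e_i\cA'$ by $\bigoplus_{j > i} \cA'_{ij}$, and let $N$ be a free complex which resolves it.
Since $T_i = \cA'_{ii}$ is free over $P$, the complexes $\bar N$ and $N \otimes_P Q$ resolve
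$\bar T_i$ and $T_i \otimes_P Q$.

Let $F$ be a free complex which represents $N \Lt_{\cA'} \cF$.
The module $\bar T_i$ is torsion, so $\bar F$ has torsion cohomology by (\ref{central}).
By Lemma \ref{torsion}, the complex $\Psi(T_i \otimes_P Q) \cong F \otimes_P Q$ has torsion cohomology.

A finitely generated module $M$ with $M = Me_i$ has a resolution by finite direct sums of copies of $T_i \otimes_P Q$.
Each cohomology module of $\Psi(M)$ depends on only finitely many terms of this resolution, hence it is torsion.
Any torsion module is a finite extension of modules of this kind.
Finally, each cohomology module of the image of a bounded above complex
depends only on a bounded truncation of that complex.
\end{proof}

Thus $\Psi$ induces a functor $D^-(\coh(\cZ'_Q)) \to D^-(\coh(\cZ_Q))$, which we denote by the same letter.

\begin{Thm}\label{equivalence}
(1) $\Psi: D^-(\coh(\cZ'_Q)) \to D^-(\coh(\cZ_Q))$ is an equivalence.

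(2) It restricts to an equivalence $D^b(\coh(\cZ'_Q)) \cong D^b(\coh(\cZ_Q))$.
\end{Thm}

\begin{proof}
(1) Let $\Psi'$ be the functor defined in the same way by $\cF'$.
We identify $\cA''$ and $\cA^{\sharp}$ with $\cA$ by Proposition \ref{inverse}.
Let $\mathcal C$ be one of the two cones in that proposition, and let $N \in D^-(\md\cA_Q)$.
Resolving $N$ by finite direct sums of the $e_i\cA_Q$,
we see that $N \Lt_{\cA_Q} (\mathcal C \Lt_P Q)$ has torsion cohomology.
Therefore the functorial morphisms
\[
\Psi\Psi'(N) \longrightarrow N \Lt_{\cA_Q} \cG_Q \longleftarrow N
\]
become isomorphisms in $D^-(\coh(\cZ_Q))$.
Thus $\Psi\Psi' \cong \mathrm{Id}$.

The same argument, starting from $\cA'$ and $\Theta'$, gives a functor $\Psi''$ with $\Psi'\Psi'' \cong \mathrm{Id}$.
Hence $\Psi'$ is an equivalence, and $\Psi$ is a quasi-inverse.

(2) We argue as in \cite[Lemma 3.3]{TU}.
The functor $\Psi'$ raises the top degree by at most a constant $c'$.
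Let $N \in D^b(\coh(\cZ'_Q))$ have its cohomology in degrees $\ge 0$, and take $m > c'$.
Consider the natural morphism $\alpha: \tau_{\le -m}\Psi(N) \to \Psi(N)$.
The source of $\Psi'(\alpha)$ lies in negative degrees and its target is $N$, so $\Psi'(\alpha) = 0$.
By (1) we have $\alpha = 0$.
Since $\alpha$ is an isomorphism on the cohomology in degrees $\le -m$, the complex $\Psi(N)$ is bounded.
The argument for $\Psi'$ is the same.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $(X, \mathcal O_X)$ and $(Y,S)$ as the two polarized pairs.
Then (1) is Corollary \ref{bijection}.
Assertion (2) follows from Proposition \ref{Noether}, Theorem \ref{equivalence} and (\ref{central}).
\end{proof}

We did not use the smoothness or the crepancy after \S 2.1.
Thus Corollary \ref{bijection} and Theorem \ref{equivalence} apply as well to flops and to other
Fourier--Mukai equivalences between polarized pairs.

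\section{Quotient singularities and algebraic families}

We return to $k = \mathbf C$.

\subsection{Drinfeld orbifold algebras}

Let $G \subset SL(V)$ be a finite subgroup, and give $U = V^*$ the weight $1$.
Let $G$ act on $kG$ by conjugation.
For an equivariant linear map $b: \bigwedge^2 U \to (k \oplus U) \otimes kG$, we put
\[
\cS_b = (T(U) \# G)/(uv - vu - b(u,v) \mid u,v \in U).
\]
Fix a basis $u_1, \dots, u_n$ of $U$.
The elements $u_1^{a_1} \cdots u_n^{a_n}g$ with $g \in G$ span $\cS_b$,
and $\cS_b$ is called a {\em Drinfeld orbifold algebra} if they form a basis.
By \cite{SW}, this condition is given by polynomial equations in $b$.

Let $B_G = \Spec P$ be the reduced scheme defined by these equations.
We give the weight $2$ to the coordinates of the constant part of $b$, and the weight $1$ to those of the linear part.
The scheme $B_G$ is stable under rescaling of $U$, so $P$ is a base ring with $P_0 = k$.
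Let $\cS$ be the graded $P$-algebra defined by the same relations with the universal $b$.

\begin{proof}[Proof of Corollary \ref{quotient}]
The elements $u_1^{a_1} \cdots u_n^{a_n}g$ span $\cS$ over $P$.
The coefficients of a linear relation among them vanish at every closed point of $B_G$,
so they are zero because $P$ is reduced.
Therefore $\cS$ is free and admissible, with reduction $k[V] \# G$.
We apply Theorem \ref{main} and Lemma \ref{affine} with $Q = P$ and with $Q = k(b)$.

In the listed examples the kernels are equivariant.
For $G$-Hilb the kernel is the structure sheaf of the universal cluster (\cite{KV}, \cite{BKR}).
For abelian groups the equivalence of \cite{toric} is a composite of toric correspondences.
For symplectic groups it is given by a Procesi bundle, which is equivariant and has the graded endomorphism algebra
$k[V] \# G$ (\cite{BK}, \cite{Losev}).
\end{proof}

\subsection{Parameters of weight zero}

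\begin{Cor}\label{algebraic}
Let $X$ and $S$ be as in Theorem \ref{main}, with $Y$ affine.
Let $C = \bigoplus_{d \ge 0} C_d$ be a finitely generated commutative graded $\mathbf C$-algebra such that $C_0$ is a domain.
Let $\cS$ be a flat graded $C$-algebra whose weights are bounded below and whose components are finite over $C_0$.
Assume that its fibre at a closed point $o \in \Spec C_0 \subset \Spec C$ is $S$.

Then there is a countable union $W$ of proper closed subsets of $\Spec C_0$ with the following property.
If the image of a closed point $b \in \Spec C$ is not in $W$, then $\cS_b$ is right Noetherian and
\[
D^b(\coh(\cX_b)) \cong D^b(\md\cS_b).
\]
Here $\cX_b$ is a fibre of an NC deformation of a model of $X$ over a countable subfield of $\mathbf C$.
\end{Cor}

\begin{proof}
All the data, including the kernels, are defined over a countable algebraically closed subfield $k_0 \subset \mathbf C$.
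Let $C'$ be the model of $C$ over $k_0$.
Let $P_0$ be the completion of $C'_0$ at $o$, and put $P = C' \otimes_{C'_0} P_0$.
This is a base ring over $k_0$, and the model of $\cS$ induces a deformation over $P$.
Corollary \ref{bijection} gives the corresponding deformation $\cX$ of the model of $X$.

Let $W$ be the union of the proper closed subsets of $\Spec C_0$ defined over $k_0$.
If the image of $b$ is not in $W$, then evaluation at $b$ embeds the fraction field $K$ of $C'_0$ into $\mathbf C$.
Let $\mathfrak p$ be a minimal prime of $P_0$.
By flatness it meets $C'_0$ only in $0$, so the fraction field of $P_0/\mathfrak p$ is an extension of $K$.
Its cardinality is at most that of the continuum.
Since $K$ is countable, the embedding $K \to \mathbf C$ extends to this field.

Thus evaluation at $b$ factors through a homomorphism $P \to \mathbf C$.
We apply Proposition \ref{Noether} and Theorem \ref{equivalence} to it.
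\end{proof}

\begin{Expl}
Consider the Sklyanin algebras on $x,y,z$ defined by
\[
xy - yx + s(xy + yx) + tz^2 = 0
\]
and the cyclic permutations of this relation.
They form a flat family near $(s,t) = (0,0)$ (\cite{ATV}).
The Heisenberg group $G \subset SL_3$ of order $27$ acts on this family.
By Corollary \ref{algebraic}, for very general $(s,t)$ the skew group algebra is derived equivalent to
a Noetherian NC deformation of $G\text{-}\mathrm{Hilb}(\mathbf C^3)$.
\end{Expl}

\begin{Expl}
Let $M$ be a smooth projective surface with $p_g = q = 0$.
Let $\pi: M^n \to Y = M^n/\mathfrak S_n$ be the quotient map, and put $S = \pi_*\mathcal O_{M^n} \# \mathfrak S_n$.
Then $H^p(Y,S) = 0$ for $p > 0$, and the Hilbert scheme $X = M^{[n]}$ is derived equivalent to $S$
(\cite{BKR}, \cite{Haiman}).
Theorem \ref{main} applies with $R = k$ and the trivial action of $\mathbf G_m$.
The NC deformations of $X$ and of $S$ over a complete local ring therefore correspond bijectively,
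and the corresponding generic fibres are Noetherian and derived equivalent.
\end{Expl}

\begin{thebibliography}{99}

\bibitem{ATV}
M. Artin, J. Tate and M. Van den Bergh,
{\em Some algebras associated to automorphisms of elliptic curves},
The Grothendieck Festschrift I, Birkh\"auser, 1990.

\bibitem{AZ}
M. Artin and J. J. Zhang,
{\em Noncommutative projective schemes},
Adv. Math. 109 (1994).

\bibitem{BBP}
O. Ben-Bassat, J. Block and T. Pantev,
{\em Non-commutative tori and Fourier--Mukai duality},
Compos. Math. 143 (2007).

\bibitem{BK}
R. Bezrukavnikov and D. Kaledin,
{\em McKay equivalence for symplectic resolutions of quotient singularities},
Proc. Steklov Inst. Math. 246 (2004).

\bibitem{BP}
A. Bondal and A. Polishchuk,
{\em Homological properties of associative algebras: the method of helices},
Russian Acad. Sci. Izv. Math. 42 (1994).

\bibitem{Boyarchenko}
M. Boyarchenko,
{\em Quantization of minimal resolutions of Kleinian singularities},
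Adv. Math. 211 (2007).

\bibitem{BKR}
T. Bridgeland, A. King and M. Reid,
{\em The McKay correspondence as an equivalence of derived categories},
J. Amer. Math. Soc. 14 (2001).

\bibitem{CBH}
W. Crawley-Boevey and M. P. Holland,
{\em Noncommutative deformations of Kleinian singularities},
Duke Math. J. 92 (1998).

\bibitem{DL}
O. De Deken and W. Lowen,
{\em Abelian and derived deformations in the presence of $\mathbf Z$-generating geometric helices},
J. Noncommut. Geom. 5 (2011).

\bibitem{GL}
I. Gordon and I. Losev,
{\em On category $\mathcal O$ for cyclotomic rational Cherednik algebras},
J. Eur. Math. Soc. 16 (2014).

\bibitem{GS}
I. Gordon and J. T. Stafford,
{\em Rational Cherednik algebras and Hilbert schemes},
Adv. Math. 198 (2005).

\bibitem{Haiman}
M. Haiman,
{\em Hilbert schemes, polygraphs and the Macdonald positivity conjecture},
J. Amer. Math. Soc. 14 (2001).

\bibitem{KV}
M. Kapranov and E. Vasserot,
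{\em Kleinian singularities, derived categories and Hall algebras},
Math. Ann. 316 (2000).

\bibitem{Karmazyn}
J. Karmazyn,
{\em Deformations of algebras defined by tilting bundles},
arXiv:1505.04049.

\bibitem{toric}
Y. Kawamata,
{\em Log crepant birational maps and derived categories},
J. Math. Sci. Univ. Tokyo 12 (2005);
{\em Derived categories of toric varieties III},
Eur. J. Math. 2 (2016).

\bibitem{An}
Y. Kawamata,
{\em Non-commutative deformations of derived McKay correspondence for $A_n$ singularities},
arXiv:2410.15340.

\bibitem{tilting}
Y. Kawamata,
{\em Non-commutative deformations of tilting bundles and the derived McKay correspondence},
arXiv:2505.07174.

\bibitem{Keller}
B. Keller,
{\em Bimodule complexes via strong homotopy actions},
Algebr. Represent. Theory 3 (2000).

\bibitem{Losev}
I. Losev,
{\em On Procesi bundles},
Math. Ann. 359 (2014).

\bibitem{LV}
W. Lowen and M. Van den Bergh,
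{\em Hochschild cohomology of abelian categories and ringed spaces},
Adv. Math. 198 (2005).

\bibitem{Miyachi}
J. Miyachi,
{\em Localization of triangulated categories and derived categories},
J. Algebra 141 (1991).

\bibitem{Musson}
I. M. Musson,
{\em Hilbert schemes and noncommutative deformations of type A Kleinian singularities},
J. Algebra 293 (2005).

\bibitem{Rickard}
J. Rickard,
{\em Lifting theorems for tilting complexes},
J. Algebra 142 (1991).

\bibitem{SW}
A. V. Shepler and S. Witherspoon,
{\em Drinfeld orbifold algebras},
Pacific J. Math. 259 (2012).

\bibitem{Toda}
Y. Toda,
{\em Deformations and Fourier--Mukai transforms},
J. Differential Geom. 81 (2009).

\bibitem{TU}
Y. Toda and H. Uehara,
{\em Tilting generators via ample line bundles},
Adv. Math. 223 (2010).

\bibitem{VdB1}
M. Van den Bergh,
{\em Non-commutative crepant resolutions},
The legacy of Niels Henrik Abel, Springer, 2004.

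\bibitem{VdB2}
M. Van den Bergh,
{\em Noncommutative quadrics},
Int. Math. Res. Not. (2011).

\end{thebibliography}

\end{document}
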